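\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title[Sinh-Gordon equations of higher order]{Local mass and a priori estimates for sinh-Gordon equations of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J30, 35J61, 35B44, 35B45}
\keywords{sinh-Gordon equation, Paneitz operator, blowup solutions, local mass, quantization, a priori estimate}

\begin{abstract}
For mean field equations of sinh-Gordon type of order $n$ on closed manifolds of even dimension $n\ge 4$, we prove that the local masses of blowup solutions belong to an explicit discrete set, and we deduce a priori estimates. In dimension two the local masses are known to be integer multiples of the mass of one bubble. We show that this quantization is false in every even dimension $n\ge 4$: irrational multiples occur on the round sphere with constant coefficients. We also show that the Lipschitz bound on the coefficients in the a priori estimate cannot be replaced by any H\"older bound.
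\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n$. Let $P$ be a self-adjoint differential operator on $M$ such that $P-(-\Delta_g)^{n/2}$ has order at most $n-2$ and the kernel of $P$ consists of the constants. The main examples are the Paneitz operator and its higher dimensional analogues, whenever their kernel is trivial in this sense. We study the equation
\begin{equation}\label{main}
Pu=\Lambda\rho_1\Big(\frac{h_1e^{u}}{\int_Mh_1e^{u}}-\frac1{|M|}\Big)-\Lambda\rho_2\Big(\frac{h_2e^{-u}}{\int_Mh_2e^{-u}}-\frac1{|M|}\Big),\qquad \int_Mu=0,
\end{equation}
where $h_1,h_2$ are positive smooth functions, $\rho_1,\rho_2>0$ and $\Lambda=n!\,|\Sp^n|$. Thus $\Lambda=8\pi$ for $n=2$ and $\Lambda=64\pi^2$ for $n=4$. With this normalization a standard bubble has mass $1$.

When the second exponential is absent, (\ref{main}) is the mean field equation behind the prescribed Gauss curvature and $Q$-curvature problems. Its basic property is that the mass concentrating at a blowup point is an integer. This is due to Brezis-Merle \cite{bm} and Li-Shafrir \cite{ls} for $n=2$, and it remains true in higher dimensions by the work of Druet-Robert \cite{dr}, Malchiodi \cite{mal} and Martinazzi \cite{mar}. The resulting compactness is a main ingredient in the existence theorem of Djadli-Malchiodi \cite{dm}. On Euclidean domains quantization can be destroyed by a large polyharmonic part of the solution \cite{ars}, but this mechanism is not available for (\ref{main}).

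With both exponentials and $n=2$, (\ref{main}) is the sinh-Gordon equation, which describes point vortices of two signs \cite{jm} and surfaces of constant mean curvature. Ohtsuka-Suzuki \cite{os} found the quadratic relation between the two local masses. Jost-Wang-Ye-Zhou \cite{jwyz} proved that both masses are integers, and Jevnikar-Wei-Yang \cite{jwy} gave another proof which allows variable coefficients. Blowup with more than one bubble was constructed by Esposito-Wei \cite{ew} and Grossi-Pistoia \cite{gp}. Related quantization theorems hold for Toda systems, see \cite{lwz,lz,lwyz} and the recent article \cite{nie}.

In contrast with the case of one exponential, the proofs of quantization for the sinh-Gordon equation use structures special to surfaces. It is therefore natural to ask whether the local masses are still integers for $n\ge4$, and whether (\ref{main}) has a priori estimates outside a discrete set of parameters. To our knowledge neither question has been answered. In this article we show that the answer to the first is no and the answer to the second is yes.

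From now on $n\ge4$. For a solution $u$ of (\ref{main}) we write
$$f_1=\frac{\rho_1h_1e^{u}}{\int_Mh_1e^{u}},\qquad f_2=\frac{\rho_2h_2e^{-u}}{\int_Mh_2e^{-u}}.$$
Our assumption on the data is
\begin{equation}\label{asm}
\rho_1+\rho_2\le K,\qquad |\nabla\log h_i|\le K,\quad i=1,2.
\end{equation}
Let $u^k$ be a sequence of solutions with data $\rho_i^k,h_i^k$, where the $\rho_i^k$ are bounded. After passing to a subsequence the measures $f_i^kdV_g$ converge weakly, and the local masses at $p\in M$ are
\begin{equation}\label{sigma}
\sigma_i(p)=\lim_{r\to0}\limsup_{k\to\infty}\int_{B(p,r)}f_i^k\,dV_g,\qquad i=1,2.
\end{equation}
We call $p$ a blowup point if $\sigma_1(p)+\sigma_2(p)>0$.

Let $\mathcal Q$ be the smallest subset of $[1,\infty)$ which is closed under the following two rules.
\begin{enumerate}
\item[(I)] If $l\ge0$ and $q_1,\dots,q_l\in\mathcal Q$, then the positive root $q$ of
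$$q(q-1)=\sum_{j=1}^lq_j(q_j+1)$$
belongs to $\mathcal Q$. (The case $l=0$ gives $1\in\mathcal Q$.)
\item[(II)] If $l\ge2$, $q_1,\dots,q_l\in\mathcal Q$ and $q=|\sum_j\pm q_j|$ satisfies $q^2=\sum_jq_j^2$ for some choice of signs, then $q\in\mathcal Q$.
\end{enumerate}
In both rules $l\le q^2$ and $q_j^2\le q^2-1$. By induction, $\mathcal Q$ has finitely many elements in each bounded interval. They are algebraic integers, and the first four are $1,\,2,\,\frac{1+\sqrt{17}}2,\,3$.

\begin{thm}\label{t-mass}
Let $u^k$ be solutions of (\ref{main}) whose data satisfy (\ref{asm}). Then there are finitely many blowup points, and at each of them $(\sigma_1,\sigma_2)$ equals, up to the order,
$$\Big(\frac{q(q+1)}2,\ \frac{q(q-1)}2\Big)\quad\mbox{for some } q\in\mathcal Q.$$
\end{thm}

Let $\Gamma$ be the set of positive finite sums of the numbers $q(q\pm1)/2$, $q\in\mathcal Q$. It has finitely many elements in each bounded interval, and it does not depend on $M$, $P$ or $n$. Theorem \ref{t-mass} leads to the following estimate.

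\begin{thm}\label{t-est}
Let $(\rho_1,\rho_2)$ range over a compact subset of $((0,\infty)\setminus\Gamma)^2$ and assume (\ref{asm}). Then every solution of (\ref{main}) satisfies $\|u\|_{C^1(M)}\le C$, where $C$ depends only on $(M,g)$, $P$, $K$ and the compact set.
\end{thm}

In dimension two only the integers in $\mathcal Q$ occur. Our next theorem shows that for $n\ge4$ irrational elements occur as well. On the round sphere we take the conformal operator
$$P=\prod_{j=0}^{n/2-1}\big(-\Delta+j(n-1-j)\big).$$

\begin{thm}\label{t-irr}
There is $N_0=N_0(n)$ with the following property. For an integer $N\ge N_0$ let
$$q_N=\frac{1+\sqrt{8N+1}}2 .$$
Then on $\Sp^n$, with $h_1=h_2=1$, equation (\ref{main}) has smooth solutions $u^k$ with $\rho_1^k=\rho_2^k\to 2N+q_N$ which blow up exactly at two antipodal points. The local masses at these points are
$$(N+q_N,\ N)\quad\mbox{and}\quad(N,\ N+q_N).$$
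\end{thm}

These functions solve $Pu^k=\varepsilon_k\sinh u^k$ with constants $\varepsilon_k>0$. The number $q_N$ is irrational unless $N$ is a triangular number. Hence the quantization theorem of \cite{jwyz} does not extend to any even dimension $n\ge4$, and $\Gamma$ cannot be replaced by $\mathbb N$ in Theorem \ref{t-est}. We do not claim that every element of $\mathcal Q$ occurs. For instance, we do not know whether $N=2$ is allowed in Theorem \ref{t-irr}.

For one exponential, quantization only requires uniform convergence of the coefficient \cite{ls,rob,mar}. For (\ref{main}), on the other hand, the Lipschitz bound in (\ref{asm}) is essential.

\begin{thm}\label{t-hol}
For each $\alpha\in(0,1)$ there is $\rho_0=\rho_0(n,\alpha)$ such that, for every real $\rho\ge\rho_0$, equation (\ref{main}) on $\Sp^n$ has a sequence of blowup solutions with $\rho_1^k=\rho_2^k\to\rho$ and with smooth coefficients $h_i^k\to1$ in $C^{\alpha}(\Sp^n)$.
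\end{thm}

Let us indicate the ideas of the proofs. Theorem \ref{t-mass} uses a technique developed for two dimensional systems by Lin-Wei-Zhang \cite{lwz} and Lin-Zhang \cite{lz}, see also \cite{jwy}: at each scale one component decays fast, so its mass is inherited from smaller scales, and the Pohozaev identity then determines the other mass. The irrational values produced in this way have to be excluded in dimension two by information on spherical metrics with conical points, such as Eremenko's theorem \cite{er} in \cite{lz} or the monodromy argument of \cite{lwyz}. Here we keep these values and record them in $\mathcal Q$.

To prove Theorem \ref{t-irr} we place $N$ bubbles of $e^{-u}$ on a line and impose invariance under the rotations around it. For $n\ge4$ the orbits are spheres of dimension at least two, and the logarithmic potential of an orbit is continuously differentiable. When $N$ is large, this allows $e^u$ to carry a large mass near one orbit without forming bubbles. The mass is then a continuous parameter, and it is fixed by the Pohozaev identity alone. The solutions are obtained from the Schauder-Tychonoff theorem, so no nondegeneracy of this profile is needed.

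Section two contains the basic estimates, and Theorems \ref{t-mass} and \ref{t-est} are proved in section three. In section four we study the limiting equation for the profile of $e^u$. The solutions of Theorems \ref{t-irr} and \ref{t-hol} are constructed in section five. A perturbation lemma for a single bubble is proved in the appendix.

\section{Preliminary estimates}

In this section $u$ solves (\ref{main}), (\ref{asm}) holds, and constants depend only on $(M,g)$, $P$ and $K$. Replacing $u$ by $-u$ exchanges the roles of $f_1$ and $f_2$.

Let $G$ be $\Lambda$ times the Green's function of $P$. It is symmetric, and
\begin{equation}\label{rep}
u(x)=\int_MG(x,y)(f_1-f_2)(y)\,dV_g(y).
\end{equation}
Near the diagonal we have
\begin{equation}\label{green}
G(x,y)=-2n\log d_g(x,y)+H(x,y),\qquad|\nabla_xH|\le C.
\end{equation}
Indeed, normal coordinates at $y$ show that $P(-2n\log d_g(\cdot,y))=\Lambda\delta_y+O(d_g^{2-n})$. Hence $H(\cdot,y)$ is bounded in $W^{n,p}$ for $\frac n{n-1}<p<\frac n{n-2}$, and this space embeds in $C^1$. In particular $|\nabla_xG|\le C/d_g(x,y)$ on $M\times M$. By (\ref{asm}),
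\begin{equation}\label{logf}
|\nabla\log f_1-\nabla u|\le K,\qquad|\nabla\log f_2+\nabla u|\le K.
\end{equation}

The first lemma is a version of the estimate of Brezis-Merle \cite{bm}.

\begin{lem}\label{l-small}
If $r$ is small and $\int_{B(x_0,4r)}(f_1+f_2)\le\frac1{8n}$, then
$$r|\nabla\log f_i|+r^nf_i\le C\quad\mbox{in }B(x_0,r),\quad i=1,2.$$
\end{lem}

\begin{proof}
Let
$$v(x)=2n\int_{B(x_0,4r)}\log\frac{8r}{d_g(x,y)}\,(f_1-f_2)(y)\,dV_g(y).$$
By (\ref{rep}) and (\ref{green}), $|\nabla(u-v)|\le C/r$ in $B=B(x_0,2r)$. Thus $f_i=c_ie^{\pm v+O(1)}$ in $B$ for some constants $c_i$. Jensen's inequality and the smallness of the mass bound the average of $e^{2n|v|}$ over $B$. Since $\int f_i\le K$, it follows that $c_i\le Cr^{-n}$ and that the average of $(r^nf_i)^{2n}$ over $B$ is bounded. H\"older's inequality in (\ref{rep}) now gives $|\nabla u|\le C/r$ in $B(x_0,r)$. The lemma follows from (\ref{logf}) and $\int f_i\le K$.
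\end{proof}

The second lemma describes the two densities in an annulus of small mass.

\begin{lem}\label{l-neck}
There are $\epsilon_0\in(0,\frac1{8n})$ and $L>2$ with the following property. Suppose $0<r<R\le\epsilon_0$ and
$$\int_{B(x_0,R)\setminus B(x_0,r)}(f_1+f_2)\le\epsilon_0,\qquad\int_{B(x_0,r)}(f_1-f_2)\ge\frac45.$$
Then for $t=d_g(x,x_0)\in[Lr,R/L]$,
\begin{equation}\label{neck}
t^nf_1(x)\le C(r/t)^{n/2},\qquad t^nf_2(x)\le C(t/R)^{n/2}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{l-small}, $t^nf_i\le C$ in $B(x,t/8)$. We differentiate (\ref{rep}) in the radial direction. For $y\in B(x_0,r)$ we have $t\partial_tG(x,y)=-2n+O(L^{-1}+\epsilon_0)$, and for $y\notin B(x_0,R)$ we have $t\partial_tG(x,y)=O(L^{-1})$. For any $\tau<1/8$ the annulus contributes at most $C\tau^{n-1}+C\epsilon_0/\tau$ to $|t\partial_tu|$, as one sees by treating $B(x,\tau t)$ separately. Choosing first $\tau$ and then $\epsilon_0$ and $L$, we obtain from (\ref{logf})
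$$t\partial_t\log f_1\le-\tfrac32n,\qquad t\partial_t\log f_2\ge\tfrac32n.$$
Integrating along radial geodesics from $t=Lr$ and from $t=R/L$ respectively gives (\ref{neck}).
\end{proof}

Now let $u^k$ be as in Theorem \ref{t-mass}. We pass to subsequences freely. A sequence of balls $B(x_k,r_k)$ with $r_k\to0$ is called a \emph{cluster} with masses $(\sigma_1,\sigma_2)\ne(0,0)$ if
$$\int_{B(x_k,r_k)}f_i^k\to\sigma_i,\qquad\int_{B(x_k,Tr_k)\setminus B(x_k,r_k/T)}(f_1^k+f_2^k)\to0\quad\mbox{for all }T>1.$$
Its \emph{charge} is $q=\sigma_1-\sigma_2$.

\begin{lem}\label{l-poho}
Every cluster satisfies $\sigma_1+\sigma_2=q^2$. Consequently
$$\sigma_1=\frac{q(q+1)}2,\qquad\sigma_2=\frac{q(q-1)}2,\qquad|q|\ge1.$$
\end{lem}

\begin{proof}
In normal coordinates at $x_k$ let $X=\chi(|x|/r_k)x$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $|X|\le Cr_k$ and $|\nabla X|\le C$. Put $d\omega=(f_1^k-f_2^k)dV_g$. Integration by parts, (\ref{logf}) and (\ref{rep}) give
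$$-\int_M(f_1^k+f_2^k)\,\mathrm{div}X=\frac12\iint J(x,y)\,d\omega(x)d\omega(y)+O(r_k),$$
where $J=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$. By (\ref{green}) and the first variation of length, $J$ is bounded, and $J=-2n+o(1)$ if $x,y\in B(x_k,r_k)$. If one point is in $B(x_k,r_k)$ and the other is outside $B(x_k,Tr_k)$, $T>2$, then $J=O(1/T)$. If both are outside $B(x_k,Tr_k)$, then $J=0$. Letting $k\to\infty$ and then $T\to\infty$ we get $-n(\sigma_1+\sigma_2)=-nq^2$. Finally $|q|\ge1$ because $q\ne0$ and $\sigma_1,\sigma_2\ge0$.
\end{proof}

\section{Proof of Theorem \ref{t-mass} and Theorem \ref{t-est}}

\noindent{\bf Step one: The limit at a given scale.}

Given $y_k\in M$ and $s_k\to0$, we transport the measures $f_i^kdV_g$ to $\R^n$ by $s_k^{-1}\exp_{y_k}^{-1}$. We also allow $s_k=1$, in which case we leave them on $M$. Let $\mu_1,\mu_2$ be their local weak limits.

Let $p$ be an atom of $\mu_1+\mu_2$. If $\tau_k\to0$ slowly enough, the balls of radius $\tau_ks_k$ around the points corresponding to $p$ form a cluster with masses $(\mu_1(\{p\}),\mu_2(\{p\}))$. By Lemma \ref{l-poho} each atom has mass at least $1$, so there are finitely many.

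Away from the atoms, Lemma \ref{l-small} shows that the rescaled densities converge locally uniformly to functions $F_1,F_2$. It also shows that each $F_i$ is either positive or identically zero, because the complement of the atoms is connected. Moreover,
\begin{equation}\label{fast}
\mbox{if some atom has positive charge, then }F_1\equiv0.
\end{equation}
To see this, apply Lemma \ref{l-neck} around that atom with $r=\tau_ks_k$ and with $R$ a small fixed multiple of $s_k$. The first inequality in (\ref{neck}) shows that $F_1$ vanishes near the atom.

\medskip
\noindent{\bf Step two: Every cluster has $|q|\in\mathcal Q$.}

We use induction on the integer part of $2q^2/\epsilon_0$. By Lemma \ref{l-poho} there is no cluster for which it is zero. Let $B(x_k,r_k)$ be a cluster. We may assume $q\ge1$.

Let $s_k$ be the least radius for which some ball $B(y_k,s_k)$ satisfies
$$\int_{B(y_k,s_k)\cap B(x_k,r_k)}(f_1^k+f_2^k)=q^2-\frac{\epsilon_0}2.$$
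By the definition of a cluster, $s_k/r_k\to0$ and $d_g(x_k,y_k)/r_k\to0$. For large $k$, Lemma \ref{l-neck} applies with center $y_k$, $r=s_k$ and $R=r_k/2$. It gives
$$\int_{B(y_k,r_k/T)\setminus B(y_k,Ts_k)}(f_1^k+f_2^k)\le CT^{-n/2}\quad\mbox{for }T\ge2L,$$
while the mass of $B(x_k,r_k)\setminus B(y_k,r_k/T)$ tends to zero. Hence the limits $\mu_1,\mu_2$ at the scale $(y_k,s_k)$ have total masses $\sigma_1,\sigma_2$. The second inequality in (\ref{neck}), with $t$ a large fixed multiple of $s_k$, shows that $F_2\equiv0$.

Let $q_1,\dots,q_l$ be the charges of the atoms. By the minimality of $s_k$, each atom has mass $q_j^2\le q^2-\epsilon_0/2$. So $|q_j|\in\mathcal Q$ by the induction hypothesis.

If $F_1\equiv0$, then $q=\sum q_j$ and $q^2=\sum q_j^2$. In particular $l\ge2$, and $q\in\mathcal Q$ by rule (II). If $F_1>0$, all $q_j$ are negative by (\ref{fast}). Since $\mu_2$ is carried by the atoms, Lemma \ref{l-poho} gives
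$$\frac{q(q-1)}2=\sigma_2=\sum_{j=1}^l\frac{|q_j|(|q_j|+1)}2,$$
and $q\in\mathcal Q$ by rule (I). This completes the induction.

Blowup points are the atoms at the scale $s_k=1$, so Theorem \ref{t-mass} follows.

\medskip
\noindent{\bf Step three: The a priori estimate.}

Suppose that $\|u^k\|_{C^1}\to\infty$ and $\rho_i^k\to\rho_i\notin\Gamma$ for $i=1,2$. If there were no blowup point, Lemma \ref{l-small} and (\ref{logf}) would bound $\nabla u^k$, and then $u^k$ because $\int_Mu^k=0$. So there is a blowup point, and by symmetry we may assume that its charge is positive. By (\ref{fast}), $\rho_1=\sum_p\sigma_1(p)$. This number belongs to $\Gamma$ by Theorem \ref{t-mass}, a contradiction which proves Theorem \ref{t-est}. $\Box$

\section{A limiting equation with many singular sources}

For a measure or a density $\omega$ on $\R^n$ we write
$$U[\omega](x)=-2n\int\log|x-y|\,d\omega(y).$$
Let $\beta(x)=A(1+|x|^2)^{-n}$ with $A=2^n/|\Sp^n|$. Under stereographic projection $\beta\,dx$ is the normalized volume of $\Sp^n$. If $X,Y\in\Sp^n$ correspond to $x,y\in\R^n$, then
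\begin{equation}\label{chord}
1-X\cdot Y=\frac12|X-Y|^2=\frac{2|x-y|^2}{(1+|x|^2)(1+|y|^2)}.
\end{equation}

We write $x=(x_1,x')$, and call an object \emph{symmetric} if it is invariant under $O(n-1)$ acting on $x'$ and under $x_1\mapsto-x_1$. The $O(n-1)$-orbits are parametrized by two of the coordinates of $X$, namely
$$\xi=(\xi_1,\xi_2)=\Big(\frac{2x_1}{1+|x|^2},\ \frac{|x|^2-1}{1+|x|^2}\Big),\qquad|\xi|\le1.$$
The $x_1$-axis together with $\infty$ corresponds to $|\xi|=1$, and the sphere $\{x_1=0,\ |x'|=1\}$ corresponds to $\xi=0$.

For a small $\eta>0$, let $\mathcal C$ be the set of symmetric probability measures $\nu$ on $\R^n$ such that
\begin{equation}\label{setC}
\int|\xi|^2d\nu\le\eta,\qquad\nu\le\beta\,dx\quad\mbox{on }\{|\xi|>1/2\}.
\end{equation}
This set is convex and weakly compact. Put $s=\sqrt{1-|\xi|^2}$, $s'=\sqrt{1-|\xi'|^2}$ and
$$\mathcal G(\xi,\xi')=-\big\langle\log(1-\xi\cdot\xi'-ss't)\big\rangle,\qquad V_\nu(\xi)=\int\mathcal G(\xi,\xi(y))\,d\nu(y).$$
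Here $\langle\cdot\rangle$ is the average over $t\in[-1,1]$ with weight $(1-t^2)^{(n-4)/2}$. Thus $\mathcal G$ is the average of $-\log(1-X\cdot Y)$ over the orbit of $Y$, and (\ref{chord}) gives
\begin{equation}\label{UV}
U[\nu](x)=nV_\nu(\xi)-nV_\nu(0,1)-n\log(1+|x|^2).
\end{equation}

If $|\xi|\le1/2$ or $|\xi'|\le1/2$, then $|X-Y|^2\ge c(1-t)$. Since $\langle(1-t)^{-1/2}\rangle<\infty$, dominated convergence shows that $\mathcal G$ is continuous on this set and that $\nabla_\xi\mathcal G$ is continuous on $\{|\xi|\le1/2,\ |\xi'|\le1\}$. Together with the density bound in (\ref{setC}), this has the following consequences, uniformly for $\nu\in\mathcal C$:
\begin{itemize}
\item the functions $V_\nu$ are bounded and equicontinuous on the closed disk, and their gradients are bounded and equicontinuous on $|\xi|\le1/2$;
\item as functions on $\Sp^n$, the $V_\nu$ are bounded in $C^{1,1/2}$ on $\{|\xi|\ge3/4\}$.
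\end{itemize}
In particular, weak convergence in $\mathcal C$ implies uniform convergence of $V_\nu$, and $C^1$ convergence near the axis.

\begin{lem}\label{l-conc}
If $\eta=\eta(n)$ is small, there is $c_*>0$ such that for all $\nu\in\mathcal C$
$$|\nabla V_\nu(0)|\le\frac1{20},\qquad V_\nu(\xi)-V_\nu(0)-\nabla V_\nu(0)\cdot\xi\le-c_*|\xi|^2\quad\mbox{for }|\xi|\le1.$$
\end{lem}

\begin{proof}
Let $z=(1-\xi\cdot\xi')/(ss')$, so that $z-1\ge\frac12|\xi-\xi'|^2$ and $\mathcal G=-\log(ss')-\langle\log(z-t)\rangle$. For $\xi\ne\xi'$,
$$\nabla_\xi^2\mathcal G=-\nabla^2\log s-\big\langle(z-t)^{-1}\big\rangle\nabla^2z+\big\langle(z-t)^{-2}\big\rangle\nabla z\otimes\nabla z.$$
As $\xi,\xi'\to0$, both $-\nabla^2\log s$ and $\nabla^2z$ tend to the identity matrix, $z\to1$, and $|\nabla z|^2\le C(z-1)$. If $n=4$, then $\langle(z-t)^{-1}\rangle\to\infty$ and $(z-1)\langle(z-t)^{-2}\rangle=1/(z+1)$. If $n>4$, then $\langle(z-t)^{-1}\rangle$ tends to $\langle(1-t)^{-1}\rangle$, which is finite and greater than $1$ by Jensen's inequality, and $(z-1)\langle(z-t)^{-2}\rangle\to0$ by dominated convergence.

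In both cases there are $r_0,c>0$ such that $\nabla_\xi^2\mathcal G\le-c$ for $|\xi|,|\xi'|\le r_0$, $\xi\ne\xi'$. Since $\mathcal G(\cdot,\xi')$ is $C^1$, it is uniformly concave there. For $|\xi|\le r_0/2$ and $|\xi'|>r_0$ the Hessian is bounded, and $\nu(\{|\xi|>r_0\})\le\eta/r_0^2$. So $V_\nu$ is uniformly concave on $|\xi|\le r_0/2$ when $\eta$ is small, which gives the second inequality on this disk.

As $\eta\to0$, we have $V_\nu\to\mathcal G(\cdot,0)$ uniformly and $\nabla V_\nu(0)\to0$. The function
$$\mathcal G(\xi,0)=\sum_{j\ge1}\frac{\langle t^{2j}\rangle}{2j}(1-|\xi|^2)^j$$
is strictly decreasing in $|\xi|$. This gives the first inequality, and the second one for $|\xi|\ge r_0/2$.
\end{proof}

We fix such an $\eta<1$. A \emph{configuration} is a vector $\theta=(\theta_1,\dots,\theta_N)$ with
$$0=\theta_0<\theta_1<\dots<\theta_N<\theta_{N+1}=2\pi,\qquad\theta_j+\theta_{N+1-j}=2\pi.$$
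It determines a symmetric set of points $p_j=(\cot\frac{\theta_j}2,0)$, $1\le j\le N$, on the axis. Their $\xi$-coordinates are $\xi^j=(\sin\theta_j,\cos\theta_j)$, and $\xi^0=(0,1)$ represents $\infty$. For $\nu\in\mathcal C$ and $m\ge N+1$ we define
\begin{equation}\label{defT}
v_0=mU[\nu]+2n\sum_{j=1}^N\log|x-p_j|,\qquad T(\nu,m,\theta)=\frac{e^{v_0+b_0\xi_2}\,dx}{\int_{\R^n}e^{v_0+b_0\xi_2}\,dx}.
\end{equation}
Here $b_0=b_0(\nu,m,\theta)$ is the zero of the function $b\mapsto\int\xi_2e^{v_0+b\xi_2}dx$, which increases strictly from $-\infty$ to $\infty$. If $\nu=T(\nu,m,\theta)$ and $b_0=0$, then $v_0$ is, up to a constant, a solution of mass $m$ of the Liouville equation of order $n$ with singular sources at the $p_j$.

\begin{lem}\label{l-T}
There is $m_0=m_0(n)$ such that for $m\ge\max(m_0,N+1)$, every configuration $\theta$ and every $\nu\in\mathcal C$, the measure $T=T(\nu,m,\theta)$ satisfies
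\begin{equation}\label{strict}
\int|\xi|^2dT\le\frac\eta2,\qquad T\le\frac12\beta\,dx\quad\mbox{on }\{|\xi|>1/2\}.
\end{equation}
Moreover,
\begin{equation}\label{best}
\Big|\frac{b_0}n-\Big(m-N-1+\sum_{j=1}^N\cos\theta_j\Big)\Big|\le\frac m{10}.
\end{equation}
\end{lem}

\begin{proof}
Let $c_0=m-N-1$ and $c_1=\dots=c_N=1$. By symmetry, $\nabla V_\nu(0)$ and $\sum c_j\xi^j$ are multiples of $(0,1)$. Therefore, by (\ref{chord}) and (\ref{UV}), $e^{v_0+b\xi_2}/\beta$ is a constant multiple of $e^{nm(\Phi+\tau\xi_2)}$, where
\begin{align*}
\Phi(\xi)&=V_\nu(\xi)-V_\nu(0)-\nabla V_\nu(0)\cdot\xi+\frac1m\sum_{j=0}^Nc_j\big(\log(1-\xi\cdot\xi^j)+\xi\cdot\xi^j\big),\\
\tau&=\frac b{nm}+\partial_2V_\nu(0)-\frac1m\sum_{j=0}^Nc_j\cos\theta_j.
\end{align*}
The last term of $\Phi$ is nonpositive, and it is at least $-|\xi|^2$ for $|\xi|\le1/2$. Hence, uniformly in all the data,
$$\Phi\le-c_*|\xi|^2\quad\mbox{on the disk},\qquad\Phi=o(|\xi|)\quad\mbox{as }\xi\to0.$$

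Let $\tau_0=\min(1/20,c_*\sqrt\eta/4)$. The function $\Phi+\tau_0\xi_2$ is nonpositive on $\{\xi_2\le0\}$, and it exceeds a fixed positive constant on a fixed small disk in $\{\xi_2>0\}$. Thus $\int\xi_2e^{nm(\Phi+\tau_0\xi_2)}\beta\,dx>0$ for large $m$. In the same way the integral is negative for $\tau=-\tau_0$. So $b=b_0$ corresponds to a value $|\tau|<\tau_0$, which gives (\ref{best}).

For this $\tau$, integration over $|\xi|\le1/m$ shows that $\int e^{nm(\Phi+\tau\xi_2)}\beta\,dx\ge cm^{-2}$. On $|\xi|\ge\sqrt\eta/2$ we have $\Phi+\tau\xi_2\le-c_*\eta/8$. Therefore $T\le Cm^2e^{-nmc_*\eta/8}\beta\,dx$ on that set, and (\ref{strict}) follows for large $m$.
\end{proof}

The forces acting on the points $p_j$ are the derivatives of
$$W(\theta)=2n\sum_{1\le i<j\le N}\log|p_i-p_j|+m\sum_{j=1}^NU[\nu](p_j),$$
where $\nu$ and $m$ are kept fixed. By (\ref{UV}), up to an additive constant,
\begin{equation}\label{W}
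\begin{split}
W(\theta)&=W_0(\theta)+nm\sum_{j=1}^NV_\nu(\xi^j),\\
W_0(\theta)&=2n\sum_{1\le i<j\le N}\log\sin\frac{\theta_j-\theta_i}2+2n(m-N+1)\sum_{j=1}^N\log\sin\frac{\theta_j}2.
\end{split}
\end{equation}
As in the classical electrostatic problem of Stieltjes, $W_0$ is concave and tends to $-\infty$ when a gap $\theta_{j+1}-\theta_j$, $0\le j\le N$, tends to zero.

\begin{lem}\label{l-sign}
If $\nu=T(\nu,m,\theta)$ and $\nabla W(\theta)=0$, then $b_0$ has the same sign as $(m-N)^2-(m+N)$.
\end{lem}

\begin{proof}
Integration by parts gives $\int x\cdot\nabla(v_0+b_0\xi_2)\,d\nu=-n$. Symmetrizing the double integral we find $\int x\cdot\nabla U[\nu]\,d\nu=-n$. Also
$$2n\int x\cdot\nabla\log|x-p_j|\,d\nu=2n+p_j\cdot\nabla U[\nu](p_j).$$
Since $W$ is stationary under dilation of the $p_j$, we have
$$m\sum_jp_j\cdot\nabla U[\nu](p_j)=-nN(N-1).$$
Combining these identities we obtain
$$\frac{mb_0}n\int x\cdot\nabla\xi_2\,d\nu=(m-N)^2-(m+N).$$
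The lemma follows because $x\cdot\nabla\xi_2>0$ for $x\neq0$.
\end{proof}

\section{Proof of Theorem \ref{t-irr} and Theorem \ref{t-hol}}

The singular sources will be replaced by bubbles by means of the following lemma, which is proved in the appendix. Fix $\zeta(y)=\chi(|y|)y$, where $\chi\ge0$ is smooth, not identically zero and compactly supported in $(0,1)$.

\begin{lem}\label{l-bub}
Given $K_1>0$, let $\lambda$ be small, let $0<\delta\le\lambda^4$, and let $E$ satisfy $E(0)=0$ and $\|E\|_{C^{1,1/2}(B(0,\lambda))}\le K_1$. Then there are $a\in\R^n$ and a function $\gamma$, vanishing outside $B(0,\lambda)$, such that
\begin{equation}\label{bub}
\gamma(x)=A\delta^n\exp\big(E(x)+U[\gamma](x)+a\cdot\zeta(x/\delta)\big)\quad\mbox{in }B(0,\lambda),
\end{equation}
and, for a constant $C_n>0$ depending only on $n$ and $\chi$,
$$\gamma\le\frac{C\delta^n}{(\delta^2+|x|^2)^n},\qquad\int\gamma=1+O(\delta),\qquad a=-C_n\delta\,\nabla E(0)+O(\delta^{4/3}).$$
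The map $(\delta,E)\mapsto(\gamma,a)$ is $O(n)$-equivariant, and it is continuous into $L^1\times\R^n$ for the uniform topology on $E$.
\end{lem}

In the first three steps we fix $N$, a compact interval $I$ with $\min I\ge\max(m_0,N+3)$, and a compact convex set $\Theta$ of configurations. Constants may depend on these data, but not on the small parameter $\lambda$.

\medskip
\noindent{\bf Step one: Reduction to an integral equation.}

We look for solutions which are odd under the reflection $X\mapsto X^*$ in the equator. We parametrize the southern hemisphere by $\Omega=B(0,1/\lambda)$, using $\lambda x$ as the stereographic coordinate. The volume element is $(2\lambda)^nw\,dx$ with $w=(1+\lambda^2|x|^2)^{-n}$.

On $\Sp^n$ we have $G(X,Y)=-2n\log|X-Y|$ up to a constant, see \cite{be}. Let $\omega$ be a signed measure on $\Omega$ with total mass $q$. The potential of its odd extension equals $u=v-2nq\log\lambda$ in $\Omega$, where
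\begin{equation}\label{defv}
v=U[\omega]+\int H_\lambda(\cdot,y)\,d\omega(y),\qquad H_\lambda(x,y)=n\log(1-2\lambda^2x\cdot y+\lambda^4|x|^2|y|^2).
\end{equation}
Suppose that $\omega$ has a bounded density and that
\begin{equation}\label{goal}
\omega=\kappa w\big(e^v-\lambda^{4nq}he^{-v}\big)\,dx\quad\mbox{in }\Omega,
\end{equation}
where $\kappa>0$ and $\log h\in C_c^\infty(\Omega)$. Then $\omega=\kappa\lambda^{2nq}w(e^u-he^{-u})dx$. Let $h_2$ be $h$ extended by $1$ to the sphere, and let $h_1(X)=h_2(X^*)$. Then $Pu$ is a positive multiple of $h_1e^u-h_2e^{-u}$ on $\Sp^n$, and $u$ is smooth by elliptic regularity. So $u$ solves (\ref{main}) with
\begin{equation}\label{rho}
\rho_1=\rho_2=\kappa\int_\Omega w\big(e^v+\lambda^{4nq}he^{-v}\big)\,dx.
\end{equation}

\medskip
\noindent{\bf Step two: A compact convex set.}

Let $\mathcal K_\lambda$ be the set of all $(\nu,\gamma_1,\dots,\gamma_N,\psi,m,\theta)$ such that:
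\begin{itemize}
\item $\nu\in\mathcal C$ is supported in $\overline\Omega$, $m\in I$ and $\theta\in\Theta$;
\item each $\gamma_j$ is a nonnegative $O(n-1)$-invariant measure on $\overline{B(0,\lambda)}$, with mass in $[1-\lambda,1+\lambda]$ and with $\gamma_j\le dx$ on $\{|x|>\lambda/2\}$, and $x_1\mapsto-x_1$ takes $\gamma_j$ to $\gamma_{N+1-j}$;
\item $\psi$ is a symmetric function on $\Omega$ with $0\le\psi\le\lambda^{n+1}$.
\end{itemize}
This set is nonempty, convex and compact for the weak-$*$ topology. To each of its elements we associate
$$\omega=m\nu-\sum_{j=1}^N\gamma_j(\cdot-p_j)-\psi\,dx,\qquad q=\omega(\overline\Omega)=m-N+O(\lambda),$$
and the functions $v$ and $v_0$ of (\ref{defv}) and (\ref{defT}).

We claim that, uniformly on $\mathcal K_\lambda$ as $\lambda\to0$,
\begin{align}
&v\le mU[\nu]+2n\sum_j\log(|x-p_j|+\lambda)+o(1)\quad\mbox{in }\Omega,\label{v1}\\
&v=v_0+O(1)\quad\mbox{in }\Omega\setminus\textstyle\bigcup_jB(p_j,\lambda),\label{v2}\\
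&v-v_0\to0\quad\mbox{on bounded sets at a fixed distance from the }p_j,\label{v3}\\
&v+U[\gamma_j](\cdot-p_j)-\big(v_0-2n\log|\cdot-p_j|\big)\to0\quad\mbox{in }C^{1,1/2}\mbox{ near }p_j.\label{v4}
\end{align}
Indeed, for $x\in\Omega$ we have $|H_\lambda|\le C\lambda|y|$ if $|y|\le1/(2\lambda)$. For the remaining $y\in\Omega$ we have $|H_\lambda|\le C+C|\log(\lambda|x-y|)|$ and $|\omega|\le C\lambda^{n+1}dy$. So the last term of $v$ in (\ref{defv}) tends to zero uniformly in $\Omega$. The same is true for $U[\psi]=O(\lambda|\log\lambda|)$, and both terms tend to zero in $C^{1,1/2}$ on bounded sets. The mass of $\gamma_j$ is $1+O(\lambda)$, so
$$-U[\gamma_j](x)\le2n\log(|x|+\lambda)+o(1)\quad\mbox{for }|x|\le2/\lambda.$$
By the density bound on $\gamma_j$, the function $U[\gamma_j]+2n\log|x|$ is bounded for $\lambda\le|x|\le2/\lambda$. It tends to zero in $C^2_{loc}(\R^n\setminus\{0\})$. This proves the claim.

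\medskip
\noindent{\bf Step three: The fixed point map.}

Define $b\in\R$ and $\kappa>0$ by
$$\int_\Omega\xi_2\,we^{v+b\xi_2}dx=0,\qquad\kappa\int_\Omega we^{v+b\xi_2}dx=m,$$
and set $\tilde\nu=\frac\kappa m1_\Omega\,we^{v+b\xi_2}dx$. Consider a sequence $\lambda\to0$ along which $(\nu,m,\theta)$ converges. By (\ref{v3}), $1_\Omega we^v$ converges almost everywhere to the limiting $e^{v_0}$. By (\ref{v1}) and (\ref{UV}) it is dominated by $C(1+|x|)^{-2n(m-N)}$. It follows that, uniformly on $\mathcal K_\lambda$,
\begin{equation}\label{conv}
b-b_0\to0,\qquad\|\tilde\nu-T(\nu,m,\theta)\|_{L^1}\to0,\qquad C^{-1}\le\kappa\le C.
\end{equation}
Using (\ref{v1}) once more we get $\tilde\nu\le T(\nu,m,\theta)+o(1)\beta\,dx$. Hence $\tilde\nu\in\mathcal C$ for small $\lambda$, by (\ref{strict}).

Next let $\tilde\psi=\kappa\lambda^{4nq}we^{-v}$ in $\Omega\setminus\bigcup_jB(p_j,\lambda)$, and $\tilde\psi=0$ in the balls. By (\ref{v2}) and (\ref{UV}), $e^{-v}\le C\lambda^{-2nq}$ outside the balls. Thus $\tilde\psi\le C\lambda^{2nq}\le\lambda^{n+1}$.

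Finally, define $\delta_j>0$ and functions $E_j$ on $B(0,\lambda)$ with $E_j(0)=0$ by
\begin{equation}\label{Ej}
\kappa\lambda^{4nq}(we^{-v})(p_j+x)=A\delta_j^n\exp\big(E_j(x)+U[\gamma_j](x)\big).
\end{equation}
By (\ref{v4}), the $E_j$ are bounded in $C^{1,1/2}$ and
\begin{equation}\label{delta}
\delta_j\le C\lambda^{4(m-N)}\le\lambda^4.
\end{equation}
Let $(\tilde\gamma_j,a_j)$ be given by Lemma \ref{l-bub} for $(\delta_j,E_j)$. For small $\lambda$ the $\tilde\gamma_j$ satisfy the conditions of Step two. By equivariance, $a_j$ is parallel to the axis and $a_{N+1-j}=-a_j$.

For fixed $\lambda$, all these quantities are continuous on $\mathcal K_\lambda$. Indeed, convergence in $\mathcal K_\lambda$ implies convergence of $v$ in $L^1(\Omega)$, the function $e^v$ is uniformly bounded, $e^{-v}$ is uniformly bounded outside the balls, and the functions in (\ref{v4}) range over a compact subset of $C^1$.

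Suppose that $\tilde m\in I$ and $\tilde\theta\in\Theta$ are also defined as continuous functions on $\mathcal K_\lambda$. Then, by the Schauder-Tychonoff theorem, the map
$$(\nu,\gamma_j,\psi,m,\theta)\mapsto(\tilde\nu,\tilde\gamma_j,\tilde\psi,\tilde m,\tilde\theta)$$
has a fixed point. If $b=0$ at the fixed point, then (\ref{bub}) and (\ref{Ej}) show that (\ref{goal}) holds with
\begin{equation}\label{h}
h(x)=\exp\Big(\sum_{j=1}^Na_j\cdot\zeta\Big(\frac{x-p_j}{\delta_j}\Big)\Big).
\end{equation}
For the corresponding solution, (\ref{rho}) gives $\rho_1=\rho_2=m+N+O(\lambda)$. In the southern hemisphere $f_1dV_g=m\nu$ and $f_2dV_g=\sum_j\gamma_j(\cdot-p_j)+\psi\,dx$. The family $\mathcal C$ is tight and $\int\psi=O(\lambda)$. So, if $\lambda\to0$ and $m$ converges to $\bar m$, the solutions blow up exactly at the two poles, with local masses $(\bar m,N)$ and $(N,\bar m)$.

\medskip
\noindent{\bf Step four: Constant coefficients.}

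Let $m_*=N+q_N$, which is the larger root of $(m-N)^2=m+N$, and let $I=[m_*-1,m_*+1]$. This interval is admissible for large $N$, and on it $(m-N)^2-(m+N)$ has the sign of $m-m_*$.

Let $\Theta$ be the set of configurations all of whose gaps $\theta_{j+1}-\theta_j$, $0\le j\le N$, are at least $\epsilon$. For small $\epsilon$ it contains the configuration $\theta^+$ given by $\theta^+_j=2\pi j/(N+1)$. We choose $\epsilon$ so small that, for all $\nu\in\mathcal C$, $m\in I$ and all configurations $\theta$,
\begin{equation}\label{gap}
\nabla W(\theta)\cdot(\theta^+-\theta)\le0\quad\Longrightarrow\quad\mbox{all gaps of $\theta$ are at least }2\epsilon.
\end{equation}
This is possible because $W-W_0$ has bounded gradient by (\ref{W}). Indeed, by concavity the left side of (\ref{gap}) implies
$$W_0(\theta^+)-W_0(\theta)\le\nabla W_0(\theta)\cdot(\theta^+-\theta)\le C.$$

Define $\mathcal F\in\R^N$ by
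$$\mathcal F_j=\frac{a_j}{C_n\delta_j}\cdot\frac{dp_j}{d\theta_j}.$$
Then $\mathcal F_{N+1-j}=-\mathcal F_j$, so $\mathcal F$ is parallel to the affine hull of $\Theta$. By Lemma \ref{l-bub}, (\ref{Ej}) and (\ref{v4}), we have $\mathcal F=\nabla W(\theta)+o(1)$. With $\Pi$ denoting nearest point projection, we put
$$\tilde m=\Pi_I(m-b),\qquad\tilde\theta=\Pi_\Theta(\theta+\mathcal F).$$

Take fixed points for a sequence $\lambda\to0$ such that $(\nu,m,\theta)\to(\bar\nu,\bar m,\bar\theta)$. Below, $W$ and $b_0$ refer to this limit. By (\ref{conv}), $\bar\nu=T(\bar\nu,\bar m,\bar\theta)$.

The equation $\theta=\tilde\theta$ implies $\mathcal F\cdot(\theta^+-\theta)\le0$. Passing to the limit and using (\ref{gap}), we see that $\bar\theta$ lies in the relative interior of $\Theta$. So does $\theta$ for small $\lambda$, and therefore $\mathcal F=0$. This means that all $a_j$ vanish, so $h\equiv1$. It also gives $\nabla W(\bar\theta)=0$.

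Now Lemma \ref{l-sign} shows that $b_0$ has the sign of $\bar m-m_*$. Since $\bar m=\Pi_I(\bar m-b_0)$, this forces $\bar m=m_*$. Hence $m$ is an interior point of $I$ for small $\lambda$, and $m=\tilde m$ gives $b=0$. By Step three, Theorem \ref{t-irr} follows. $\Box$

\medskip
\noindent{\bf Step five: H\"older coefficients.}

Every large $\rho$ can be written as $m+N$ with a large integer $N$ and $\frac54N\le m\le\frac32N$. Let $I=\{m\}$ and $\tilde m=m$. Choose a configuration $\theta^-$ with $\cos\theta^-_j\le-\frac9{10}$ for $1\le j\le N$, and let $\Theta$ be the segment
$$\theta=(1-\tau)\theta^-+\tau\theta^+,\qquad0\le\tau\le1.$$
Since $\sum_{j=1}^N\cos\theta_j^+=-1$, estimate (\ref{best}) gives $b_0\le-nN/4$ at $\tau=0$ and $b_0\ge n(N/10-2)>0$ at $\tau=1$. By (\ref{conv}), $b$ has the same signs there for small $\lambda$. We put $\tilde\tau=\Pi_{[0,1]}(\tau-b)$. At a fixed point $\tau$ cannot be $0$ or $1$, so $b=0$.

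Step three now gives blowup solutions with $\rho_1=\rho_2\to\rho$, whose coefficients are determined by (\ref{h}). We have $|a_j|\le C\delta_j$, and $\delta_j\le C\lambda^N$ by (\ref{delta}). So, with respect to the round metric,
$$|\log h_i|\le C\lambda^N,\qquad|\nabla\log h_i|\le C\lambda^{-1},\qquad\|\log h_i\|_{C^\alpha}\le C\lambda^{N(1-\alpha)-\alpha}.$$
The last quantity tends to zero when $N>\alpha/(1-\alpha)$. This proves Theorem \ref{t-hol}. $\Box$

\section{Appendix: Perturbation of a standard bubble}

Lemma \ref{l-bub} is a form of the usual Lyapunov-Schmidt reduction for Liouville equations, see \cite{dkm,cmm}. We include a direct proof.

\medskip
\noindent{\bf Step one: The linear problem.}

Let
$$Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z_i=\frac{2y_i}{1+|y|^2},\quad1\le i\le n.$$
These are the spherical harmonics of degree one. By (\ref{chord}), $U[\beta]=-n\log(1+|y|^2)$. Differentiating this identity under dilations and translations we obtain
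\begin{equation}\label{Z}
U[\beta Z_0]=Z_0+1,\qquad U[\beta Z_i]=Z_i,\quad1\le i\le n.
\end{equation}

Let $\mathcal X$ be the space of continuous functions on $\R^n$ for which $\|\phi\|=\sup|\phi|/\log(2+|y|)$ is finite. Suppose $|\varphi|\le(1+|y|)^2$. Then $\varphi$ is bounded in $L^{3/2}(\Sp^n)$. By (\ref{chord}), $U[\beta\varphi]$ is the sum of $-n\log(1+|y|^2)\int\beta\varphi$, a bounded constant, and the logarithmic potential of $\varphi$ on $\Sp^n$. Hence these functions $U[\beta\varphi]$ form a precompact subset of $\mathcal X$. In particular
$$\mathcal L(\phi,a)=\Big(\phi-U[\beta\phi]-a\cdot\zeta,\ \Big(\int\beta\phi Z_i\Big)_{i=1}^n\Big)$$
is a compact perturbation of the identity on $\mathcal X\times\R^n$.

We show that $\mathcal L$ is injective, and hence invertible. Let $\mathcal L(\phi,a)=0$. We integrate the first component against $\beta Z_i$ and use (\ref{Z}). For $i\ge1$ this gives $a=0$, and for $i=0$ it gives $\int\beta\phi=0$. So $\phi$ is a continuous function on $\Sp^n$ with $P\phi=n!\,\phi$. The eigenvalues of $P$ are $l(l+1)\cdots(l+n-1)$, $l\ge0$, so $\phi$ is a combination of $Z_0,\dots,Z_n$. The orthogonality conditions leave only a multiple of $Z_0$. Since $Z_0-U[\beta Z_0]=-1$, we get $\phi=0$.

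\medskip
\noindent{\bf Step two: The nonlinear problem.}

We look for $\gamma$ in the form
$$\gamma(\delta y)=\delta^{-n}\beta\,(1+\phi+\mathcal R(\phi)),\qquad\mathcal R(\phi)=1_{\{|y|<\lambda/\delta\}}e^{E(\delta y)+\phi}-1-\phi.$$
With $\mathcal R=\mathcal R(\phi)$, equation (\ref{bub}) follows from
\begin{equation}\label{phi}
\phi=U[\beta(\phi+\mathcal R)]-2n\log\delta\int\beta(\phi+\mathcal R)+a\cdot\zeta.
\end{equation}
Let $\|\phi\|,\|\phi'\|\le\delta^{2/3}$. For $|y|<\lambda/\delta$ we have $|\phi|,|\phi'|\le1$ and we use Taylor's formula. For the other $y$ we use $|y|\ge\delta^{-3/4}$. This gives, on all of $\R^n$,
\begin{equation}\label{R}
\begin{split}
|\mathcal R(\phi)-\delta\nabla E(0)\cdot y|&\le C\delta^{4/3}(1+|y|)^2,\\
|\mathcal R(\phi)-\mathcal R(\phi')|&\le C\delta^{2/3}(1+|y|)^2\|\phi-\phi'\|.
\end{split}
\end{equation}
By Step one and the contraction principle, for small $\lambda$ the equation
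\begin{equation}\label{fix}
\mathcal L(\phi,a)=\Big(U[\beta\mathcal R(\phi)]+2n\log\delta\int\beta\mathcal R(\phi)Z_0,\ 0\Big)
\end{equation}
has a unique solution with $\|\phi\|\le\delta^{2/3}$. By dominated convergence the contraction depends continuously on $(\delta,E)$, and hence so does the solution. Uniqueness gives the equivariance.

Integrating the first component of (\ref{fix}) against $\beta Z_0$, we find
$$\int\gamma-1=\int\beta(\phi+\mathcal R)=-\int\beta\mathcal RZ_0=O(\delta).$$
So (\ref{fix}) implies (\ref{phi}), and the mass estimate holds. Integrating against $\beta Z_i$, $i\ge1$, and using (\ref{R}), we find
$$a_i\int\beta\zeta_iZ_i=-\int\beta\mathcal RZ_i=-\delta\,\partial_iE(0)\int\beta y_iZ_i+O(\delta^{4/3}).$$
This is the formula for $a$, with $C_n=\int\beta y_1Z_1\big/\int\beta\zeta_1Z_1>0$. The pointwise bound on $\gamma$ holds because $E(\delta y)+\phi$ is bounded for $|y|<\lambda/\delta$. $\Box$

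\end{document}
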